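\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On Isotropic Planes and Common Tangents to Four Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Borcea, Goaoc, Lazard and Petitjean:
four distinct spheres in $\R^3$ have infinitely many real common tangents
exactly when their centers are collinear and they have one such tangent.

\medskip\noindent
The squared distance to a line is a product of two complex affine functions,
and tangency to a sphere is a bilinear condition on the two factors. This
allows all non-collinear positions of the centers to be treated by one
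argument, with no elimination. The same equations give the upper bound of
twelve tangents.
\end{abstract}

\section*{Introduction}

Lines in $\R^3$ depend on four parameters, so one expects four spheres to have
finitely many common tangents. Rotational symmetry provides exceptions: when
the centers are on a line, any common tangent can be turned around that line.
Borcea, Goaoc, Lazard and Petitjean proved that there are no other exceptions
\cite[Theorem 8.12]{BGLP1}; see also \cite{BGLP2}. Our purpose is to give a
simpler proof of their theorem.

{\bf Convention:}\ {\em The spheres $S_1,\dots,S_4$ are distinct, with centers
$c_j\in\R^3$ and radii $r_j>0$. Distinct concentric spheres have no common
tangent, so in the proofs we take the centers to be distinct. We write
$\ip{x}{y}=x_1y_1+x_2y_2+x_3y_3$ for the complex bilinear form on $\C^3$.}

The squared distance to the third coordinate axis is
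$$x_1^2+x_2^2=(x_1+ix_2)(x_1-ix_2).$$
We shall take the two factors, instead of the line, as unknowns.

{\bf Definition:}\ An {\bf isotropic plane} is a non-zero complex affine
function
$$\xi(x)=\ip{a}{x}+a_0 \qquad\text{with}\qquad \ip{a}{a}=0,$$
taken up to a scalar factor. The case $a=0$ is allowed. The {\bf trace} of
$\xi$ is its set of zeros in $\R^3$.

An isotropic plane is thus a point $(a_0:a_1:a_2:a_3)$ of the complex
projective space $P_3$. Writing $\eta(x)=\ip{b}{x}+b_0$ for a second one, we
define a projective algebraic set $W\subset P_3\times P_3$ of pairs
$(\xi,\eta)$ by the six equations
\begin{equation}\label{W}
\ip{a}{a}=\ip{b}{b}=0,\qquad
2\,\xi(c_j)\,\eta(c_j)=r_j^2\,\ip{a}{b}\quad (j=1,\dots,4).
\end{equation}

\begin{prop}\label{encode}
Each real common tangent to the four spheres gives two distinct points of $W$,
and is determined by either of them.
\end{prop}

{\em Proof:}\ Let $p$ be a point of the tangent $\ell$, and let $u,u'$ be
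orthonormal real vectors perpendicular to $\ell$. Put
$$\xi(x)=\ip{u+iu'}{x-p},\qquad \eta(x)=\ip{u-iu'}{x-p}.$$
Then $\ip{a}{a}=\ip{b}{b}=0$, $\ip{a}{b}=2$, and
$\xi(x)\eta(x)=\operatorname{dist}(x,\ell)^2$ for real $x$. Hence $(\xi,\eta)$
and $(\eta,\xi)$ lie in $W$. They are distinct because $a$ and $b$ are
independent, and $\ell$ is the trace of both $\xi$ and $\eta$. \ \ $\Box$

The substance of the theorem is then contained in:

\begin{prop}\label{finite}
If the centers are not collinear, then $W$ is finite. It has at most $24$
points.
\end{prop}

Here is the reason. A curve in $W$ would have to reach the locus where
$\eps=\ip{a}{b}$ vanishes. On approaching this locus, equations (\ref{W})
force $a$ and $b$, suitably scaled, to be within $O(\eps)$ of one isotropic
vector. Their product $\eps$ is then $O(\eps^2)$, which is absurd.

For collinear centers, rotating one common tangent leads to the four
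configurations listed in \cite{BGLP1}:

\begin{itemize}
\item[(i)] the spheres share a circle, or are all tangent at one point;
\item[(ii)] each sphere touches one and the same cylinder along a circle;
\item[(iii)] each sphere touches one and the same cone along a circle;
\item[(iv)] each sphere touches one and the same one-sheeted hyperboloid along
a circle.
\end{itemize}

In (ii)--(iv) the quadric is a surface of revolution about the line of centers.
The full statement is Theorem \ref{main}.

The bound of twelve tangents, and its sharpness, go back to Macdonald, Pach and
Theobald \cite{MPT} for unit spheres. Arbitrary radii are treated in
\cite{ST}, and \cite{ST2} is a survey. The proof in \cite{BGLP1} represents a
line by a point and a direction, and eliminates the point. This leaves a cubic
and a quartic for affinely independent centers, and a conic and a sextic for
coplanar centers. Further computations deal with trapezoids and
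parallelograms, and three collinear centers are handled separately. In
Pl\"ucker coordinates one meets instead an excess curve of solutions at
infinity \cite{ST,Mon}. By Proposition \ref{finite}, system (\ref{W}) has no
such excess.

We keep from \cite[Proposition 8.6]{BGLP1} the plan of following a curve of
solutions to its isotropic limit and using there the reality of the centers.
The special role of trapezoids is already visible in \cite[Lemma 8.9]{BGLP1}.
Describing a real line by an isotropic plane is classical, and underlies the
minitwistor correspondence \cite{Hit}. What we add is the bilinear system
(\ref{W}) and the estimate that excludes a curve of solutions. No result of the
papers just mentioned is used in the proofs.

There are three sections:

\quad 1.\ Isotropic planes and their traces

\quad 2.\ Four spheres with non-collinear centers

\quad 3.\ Four spheres with infinitely many common tangents

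\section{Isotropic planes and their traces}

In this section we record two elementary facts. Real isometric changes of
coordinates preserve everything defined so far, and will be used freely.

\begin{lemma}\label{trace}
Let $\xi$ and $\eta$ be isotropic planes, with linear parts $a$ and $b$.
\begin{itemize}
\item[(1)] If $a=0$, the trace of $\xi$ is empty. Otherwise it is a line, whose
direction is the real direction orthogonal to $a$.
\item[(2)] Every real line is the trace of exactly two isotropic planes.
\item[(3)] If $a,b\neq0$ and $\ip{a}{b}=0$, then $a$ and $b$ are proportional.
The two traces therefore have the same direction.
\end{itemize}
\end{lemma}

{\em Proof:}\ (1) If $a=0$, then $\xi$ is a non-zero constant. Otherwise write
$a=u+iu'$ with $u,u'$ real. The equation $\ip{a}{a}=0$ says that $u$ and $u'$
are orthogonal and of equal length. So $\operatorname{Re}\xi=0$ and
$\operatorname{Im}\xi=0$ are two perpendicular planes in $\R^3$, with normals
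$u$ and $u'$.

(2) Take the line as third coordinate axis. Then $a_0=a_3=0$ and
$a_1^2+a_2^2=0$, so $\xi=x_1\pm ix_2$ up to a factor.

(3) The span of $a$ and $b$ lies in its own orthogonal complement. Its
dimension $d$ thus satisfies $d\le 3-d$. \ \ $\Box$

The second fact expresses that a tangent to the conic $\ip{a}{a}=0$ has contact
of order two with it. In statements about sequences we omit the index.

\begin{lemma}\label{second}
Let $a$ and $b$ be sequences in $\C^3$ with $\ip{a}{a}=\ip{b}{b}=0$, converging
to non-zero proportional vectors $a^*$ and $b^*$. If $a_3=O(\eps)$ and
$b_3=O(\eps)$ for a sequence $\eps\to0$, then $\ip{a}{b}=O(\eps^2)$.
\end{lemma}

{\em Proof:}\ Put $a_\pm=a_1\pm ia_2$ and $b_\pm=b_1\pm ib_2$. Since $a^*\ne0$
and $a^*_3=0$, one of $a_+^*,a_-^*$ is non-zero, say $a_+^*$. By
proportionality $b_+^*\ne0$ too. Hence
$$a_-=-a_3^2/a_+=O(\eps^2),\qquad b_-=-b_3^2/b_+=O(\eps^2),$$
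and $\ip{a}{b}=\frac12(a_+b_-+a_-b_+)+a_3b_3=O(\eps^2)$. \ \ $\Box$

\section{Four spheres with non-collinear centers}

In this section we prove Proposition \ref{finite}. We assume that the centers
are not collinear, and let $W_0$ be the subset of $W$ where $\ip{a}{b}=0$.

\begin{lemma}\label{boundary}
For $(\xi,\eta)\in W_0$, the vectors $a$ and $b$ are non-zero and proportional.
The traces of $\xi$ and $\eta$ are disjoint parallel lines, each containing a
center, and together containing all four. The set $W_0$ is finite.
\end{lemma}

{\em Proof:}\ By (\ref{W}), $\xi(c_j)\eta(c_j)=0$ for all $j$, so the two
traces cover the centers. Each trace is empty or a line, and no line contains
all the centers. Hence the traces are distinct lines, each contains a center,
and $a,b\ne0$. By Lemma \ref{trace}(3), $a$ and $b$ are proportional and the
lines are parallel.

One of these lines joins two centers, and the other is its parallel through a
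third. This leaves finitely many pairs of lines, so $W_0$ is finite by Lemma
\ref{trace}(2). \ \ $\Box$

\begin{lemma}\label{isolated}
No point of $W_0$ is a limit of points of $W\setminus W_0$.
\end{lemma}

{\em Proof:}\ Suppose that a sequence $(\xi,\eta)$ in $W\setminus W_0$ tends to
$(\xi^*,\eta^*)\in W_0$. Choose representatives whose coefficients converge to
those of $\xi^*$ and $\eta^*$, and put $\eps=\ip{a}{b}$. Then $\eps\ne0$ and
$\eps\to0$. Let $L$ and $L'$ be the traces of $\xi^*$ and $\eta^*$, and take
the third coordinate axis parallel to them, so that $a_3^*=b_3^*=0$. We claim
that $a_3=O(\eps)$.

Suppose first that $L$ contains two centers $c_j,c_k$. They are not on $L'$, so
$\eta(c_j)$ and $\eta(c_k)$ have non-zero limits. By (\ref{W}), $\xi(c_j)$ and
$\xi(c_k)$ are $O(\eps)$. Their difference is a fixed non-zero multiple of
$a_3$, and the claim follows.

Otherwise $L'$ contains three centers. The restriction of $2\xi\eta/\eps$ to
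$L'$ is a polynomial $P(x_3)$ of degree at most two, with the values $r_j^2$ at
these centers. So $P$ is non-zero, and is the same for all terms of the
sequence. The restriction of $\xi$ to $L'$ has the form $a_3x_3+m$. Here
$a_3\to0$, while $m$ has a non-zero limit because $\xi^*$ does not vanish on
$L'$. Whenever $a_3\neq0$, the number $-m/a_3$ is a root of $P$. The roots of
$P$ cannot tend to infinity, so $a_3=0$ from some term on. This proves the
claim.

Exchanging $\xi$ and $\eta$ gives $b_3=O(\eps)$. By Lemma \ref{second}, we get
$\eps=\ip{a}{b}=O(\eps^2)$. This is impossible for a non-zero sequence tending
to zero. \ \ $\Box$

We now use two standard facts on an irreducible complex projective curve: it
meets every hyperplane, and it has no isolated point in the classical topology
\cite{Mum}.

{\em Proof of Proposition \ref{finite}:}\ If $W$ is infinite, it contains an
irreducible projective curve $\Gamma$. The bilinear equation $\ip{a}{b}=0$
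defines a hyperplane in the Segre embedding of $P_3\times P_3$, so $\Gamma$
meets $W_0$. Since $W_0$ is finite, any point of $\Gamma\cap W_0$ is a limit of
points of $\Gamma\setminus W_0$. This contradicts Lemma \ref{isolated}, and $W$
is finite.

For the count, we apply B\'ezout's theorem in $P_3\times P_3$
\cite[Chapter IV]{Sha}: if six equations of bidegrees $(d_\nu,e_\nu)$ have
finitely many solutions, their number is at most the coefficient of $s^3t^3$ in
$\prod_\nu(d_\nu s+e_\nu t)$. For (\ref{W}) the product is
$2s\cdot2t\cdot(s+t)^4$, and the coefficient is $4\binom42=24$. \ \ $\Box$

{\bf Remark:}\ By Lemma \ref{boundary}, $W_0$ is empty unless two parallel
lines cover the centers. In all other cases, coplanar or not, Lemmas
\ref{second} and \ref{isolated} are not needed.

\section{Four spheres with infinitely many common tangents}

In this section we describe the collinear case and conclude. All points and
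lines are now real.

\begin{prop}\label{collinear}
Suppose that the centers lie on a line $L$, and that the spheres have a common
tangent $\ell$. Then they have infinitely many, and form one of the
configurations (i)--(iv).
\end{prop}

{\em Proof:}\ Take orthonormal coordinates $(x,y,z)$, with $L$ as $z$-axis and
a common perpendicular of $L$ and $\ell$ as $x$-axis. With suitable
orientations of the axes,
$$\ell=\{(\delta,\ t\sin\theta,\ t\cos\theta)\ :\ t\in\R\},
\qquad \delta\ge0,\quad 0\le\theta\le\pi/2 .$$
The point of $\ell$ nearest to $(0,0,h)$ has $t=h\cos\theta$, and
\begin{equation}\label{dist}
\operatorname{dist}\big((0,0,h),\ell\big)^2=\delta^2+h^2\sin^2\theta .
\end{equation}
Writing $c_j=(0,0,h_j)$, we have $r_j^2=\delta^2+h_j^2\sin^2\theta$. As
$r_j>0$, the numbers $\delta$ and $\theta$ are not both zero, so $\ell\ne L$.
The images of $\ell$ under rotations about $L$ are common tangents. They cover
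a circle, namely the orbit of a point of $\ell\setminus L$, and are therefore
infinite in number.

If $\theta=\pi/2$, all four spheres touch $\ell$ at $(\delta,0,0)$. For
$\delta>0$ they share the circle described by this point. For $\delta=0$ they
are all tangent to the plane $z=0$ at the origin. This is (i).

If $\theta<\pi/2$, the rotating line sweeps out the quadric
$$q=x^2+y^2-z^2\tan^2\theta-\delta^2=0 .$$
It is a cylinder for $\theta=0$, a cone for $\delta=0$, and a one-sheeted
hyperboloid otherwise. The equation of $S_j$ can be written as
$$x^2+y^2+(z-h_j)^2-r_j^2=q+\Big(\frac{z}{\cos\theta}-h_j\cos\theta\Big)^2=0 .$$
Thus $S_j$ meets the quadric in the plane $z=h_j\cos^2\theta$, and the two
equations have the same gradient there. The intersection is a circle, since its
squared radius is
$$\delta^2+h_j^2\sin^2\theta\cos^2\theta\ \ge\ r_j^2\cos^2\theta\ >\ 0 .$$
This gives (ii), (iii) or (iv). \ \ $\Box$

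In the terminology of \cite{BGLP1}, the quadric $q$ is a common {\em basket}
for the spheres. We have arrived at the theorem.

\begin{theorem}\label{main}
For four distinct spheres in $\R^3$, the following are equivalent:
\begin{itemize}
\item[(a)] they have infinitely many real common tangents;
\item[(b)] their centers are collinear, and they have a real common tangent;
\item[(c)] their centers are collinear, and either the spheres share a circle,
or they are all tangent at one point, or each of them touches along a circle
the same cylinder, cone or one-sheeted hyperboloid of revolution about the line
of centers.
\end{itemize}
When these conditions fail, there are at most twelve real common tangents.
\end{theorem}

{\em Proof:}\ By Propositions \ref{encode} and \ref{finite}, spheres with
non-collinear centers have at most twelve real common tangents. Hence (a)
implies (b). If (b) fails and the centers are collinear, there is no common
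tangent, so the last assertion holds as well.

By Proposition \ref{collinear}, (b) implies (a) and (c).

Finally, (c) implies (b). In the first case take a tangent to the common
circle. In the second, take a line through the common point in the common
tangent plane. In the third, take a line on the quadric: it crosses each circle
of contact, and lies in the tangent plane at the crossing point. \ \ $\Box$

{\bf Remark:}\ Under condition (b), any three of the spheres already determine
the common tangents (cf.\ \cite{BGLP2}). Indeed, the squared distance to a line
restricts on $L$ to a polynomial of degree at most two, which is fixed by its
values at three centers. So a tangent to three of the spheres has the same
polynomial (\ref{dist}) as $\ell$, and touches the fourth. This polynomial
determines $\delta$, $\theta$ and, when $\theta\neq0$, the foot on $L$ of the
common perpendicular. The common tangents are therefore exactly the images of
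$\ell$ under the isometries fixing $L$ pointwise. In particular, the quadric in
(c) is unique when it exists.

\end{document}
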